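\documentclass[12pt, oneside]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[textwidth=6in, textheight=9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Knot traces and unknotting number]
{Knots with the same trace and arbitrarily different unknotting numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that for every $n$ there are two knots with diffeomorphic
$0$-traces, and hence with the same $0$-surgery, such that one has
unknotting number one and the other has unknotting number greater
than $n$. The same is true for every other integer framing.
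\end{abstract}

\maketitle


\section{Introduction}\label{sec:intro}


The unknotting number $u(K)$ of a knot $K\subset S^3$ is the least
number of times that $K$ must pass through itself in order to become
the unknot. For an integer $r$, the {\it $r$-trace} $X_r(K)$ is the
4-manifold obtained by attaching a 2-handle to $B^4$ along $K$ with
framing $r$. Its boundary is the result $S^3_r(K)$ of $r$-surgery on
$K$. The classical lower bounds for $u(K)$, which come from the
Alexander module, the signatures, and the linking form of the double
branched cover, can all be computed from $S^3_0(K)$.

A trace does not determine its knot. Early examples are due to Akbulut
\cite{akb}, and the constructions of Brakes \cite{brakes} and of Gompf
and Miyazaki \cite{gomi} have since grown into a plentiful source of
knots with a common surgery or trace (see \cite{bamo},\cite{mipi}).
Such knots can differ in important ways. Miller and Piccirillo
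\cite{mipi} showed that knots with the same $0$-trace need not be
concordant, and Piccirillo \cite{pic19} showed that their slice genera
need not agree.

Knots with unknotting number one have a special place in this story.
Abe, Jong, Omae and Takeuchi \cite{ajot} and Piccirillo \cite{pic20}
used an unknotting crossing of a knot to build another knot with the
same $0$-trace, and this is the first step in the proof that the Conway
knot is not slice. One would like to know how far from the unknot the
second member of such a pair can be. Since the classical bounds agree
on the two knots, the least that one might expect is a positive answer
to the following.

\begin{question}\label{q:main}
Is there a function $f$ such that $u(K')\le f(u(K))$ whenever $X_0(K)$
and $X_0(K')$ are diffeomorphic?
\end{question}

We do not know of a place where the question is recorded in this form,
or of an earlier answer to it. We show that there is no such function,
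because there is no possible value for $f(1)$.

\begin{theorem}\label{thm:main}
For every $n$ there are knots $K$ and $K'$ with diffeomorphic
$0$-traces such that $u(K)=1$ and $u(K')>n$.
\end{theorem}

In particular, knots with the same $0$-surgery can be arbitrarily many
crossing changes apart. In fact one knot $K'$ serves for all framings
at once. (All diffeomorphisms in this paper preserve orientation.) In
Section~\ref{sec:proof} we prove:

\begin{theorem}\label{thm:all}
For every $n\ge 1$ there are knots $K'$ and $K_r$, $r\in\Z$, for which
the following hold.
\begin{enumerate}[(a)]
\item $X_r(K_r)$ is diffeomorphic to $X_r(K')$ for every $r$.
\item $u(K_r)=1$ for every $r$.
\item $u(K')>n$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} is the case $r=0$. Parts (a) and (b) force the
Alexander module of $K'$ to be cyclic and its signatures to be at most
$2$ in absolute value, so part (c) needs a different tool. We begin
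from the fact that if $u(K')\le n$, then $n$ commutation relations
between meridians make the group of $K'$ cyclic. This observation
underlies the bounds of Ma and Qiu \cite{maqi} and of Joseph, Klug,
Ruppik and Schwartz \cite{jkrs}. We give $K'$ a family of nonabelian
representations, parametrized by a sphere of large dimension, and use
the Borsuk-Ulam Theorem to find a member of the family in which any $n$
such relations hold. The idea of solving relations by a topological
argument in a space of representations goes back to Gerstenhaber and
Rothaus \cite{gero}, and an equivariant version appears in Howie's
proof of the Scott-Wiegold Conjecture \cite{howie}.

A theorem of Gonz\'alez-Acu\~na \cite{goac} and Johnson \cite{john}
supplies some knot carrying these representations. The main geometric
step is to alter that knot, by crossing changes which preserve all of
the representations, until it shares its traces with knots of
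unknotting number one.

In Section~\ref{sec:further} we give examples in which both knots are
slice, and show that the phenomenon occurs within one crossing change
of every knot. Section~\ref{sec:future} lists some questions that our
methods leave open.


\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}


We write $\pi_J$ for the group of a knot $J\subset S^3$, $G'$ for the
commutator subgroup of a group $G$, and $\ncl{\ }$ for normal closure.
Our commutators are $[g,h]=ghg^{-1}h^{-1}$.


\subsection{Crossing changes and knot groups}\label{sub:cross}


A crossing change takes place in a ball $D$, and replaces one trivial
2-string tangle $t$ by another one $t'$ with the same endpoints. The
{\it crossing arc} of $t$ is the short arc joining its two strands at
the crossing. The ball $D$ can be taken to be a thin neighborhood of
this arc. The group $\pi_1(D-t)$ is free on meridians $y,z$ of the two
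strands, joined along the crossing arc.

Let $P=\partial D-t$, and let $c(t)\subset P$ be the boundary of a disk
in $D$ separating the strands of $t$. The map $\pi_1(P)\to\pi_1(D-t)$
is onto, with kernel $\ncl{c(t)}$, and similarly for $t'$. Gluing
$(D,t)$ to $(D,t')$ along their boundaries gives the Hopf link, so
$\pi_1(P)/\ncl{c(t),c(t')}\cong\Z^2$. It follows that
\begin{equation}\label{eqn:comm}
\ncl{c(t')}=\ncl{[y,z]}\quad\text{in }\pi_1(D-t).
\end{equation}

We will use the standard fact that any finite sequence of crossing
changes and isotopies, applied to a knot in a 3-manifold, can be
replaced by the same number of crossing changes in disjoint balls,
followed by an isotopy. The next lemma is also well known.

\begin{lemma}\label{lem:cross}
Suppose that the knot $J'\subset S^3$ is obtained from $J$ by crossing
changes in disjoint balls $D_1,\dots,D_k$, and let $y_i,z_i\in\pi_J$ be
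the meridians at the $i$th crossing. If $\rho:\pi_J\to G$ is an
epimorphism with $\rho([y_i,z_i])=1$ for every $i$, then there is an
epimorphism $\pi_{J'}\to G$ taking a meridian of $J'$ to the image
under $\rho$ of a meridian of $J$.
\end{lemma}

\begin{proof}
Let $Y$ be the complement in $S^3$ of $J$ and the interiors of the
balls. By van Kampen's Theorem, $\pi_J$ and $\pi_{J'}$ are the
quotients of $\pi_1(Y)$ by the curves $c(D_i\cap J)$ and the curves
$c(D_i\cap J')$, respectively. By Equation~(\ref{eqn:comm}), the
epimorphism $\pi_1(Y)\to\pi_J\to G$ kills each $c(D_i\cap J')$, and so
it factors through $\pi_{J'}$. A meridian of $J$ chosen outside of the
balls is also a meridian of $J'$.
\end{proof}


\subsection{The groups $\Gamma_d$}\label{sub:group}


Fix $d\ge1$, and let $s_0,\dots,s_d$ be the coordinate functions on the
unit sphere $S^d\subset\R^{d+1}$. We work in the group of continuous
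maps $S^d\to GL_4(\R)$, under pointwise multiplication, with rows and
columns indexed by $0,1,2,3$. For a continuous function $p$ on $S^d$
and $i\ne j$, let $e_{ij}(p)$ be the elementary matrix with $p$ in
position $(i,j)$. Recall that $e_{ij}(p)e_{ij}(q)=e_{ij}(p+q)$, and
that
\begin{equation}\label{eqn:steinberg}
[e_{ij}(p),e_{jk}(q)]=e_{ik}(pq)
\end{equation}
when $i,j,k$ are distinct. Let $m$ be the constant matrix
$\operatorname{diag}(-1,1,1,1)$. We define $\Gamma_d$ to be the group
generated by $m$ and the finitely many elementary matrices
\[
e_{ij}(1),\qquad e_{i0}(s_l),\qquad e_{0i}(s_l/2)
\qquad(1\le i,j\le3,\ i\ne j,\ 0\le l\le d).
\]
The matrices $e_{ij}(1)$ generate a copy of $SL_3(\Z)$, which consists
of constant maps and commutes with $m$.

\begin{lemma}\label{lem:group}
The group $\Gamma_d$ has the following properties.
\begin{enumerate}
\item $\Gamma_d=\ncl{m}$.
\item There are $\xi\in\Gamma_d'\,m$ and $\omega\in\Gamma_d$ with
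$\Gamma_d'=\ncl{[\xi,\omega\xi\omega^{-1}]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N=\ncl{e_{12}(1)}$. By Equation~(\ref{eqn:steinberg}), $N$
contains in turn $e_{13}(1)$, $e_{32}(1)$, $e_{23}(1)$, $e_{31}(1)$ and
$e_{21}(1)$. It therefore also contains
\[
e_{i0}(s_l)=[e_{ij}(1),e_{j0}(s_l)]\quad\text{and}\quad
e_{0i}(s_l/2)=[e_{0j}(s_l/2),e_{ji}(1)].
\]
So $\Gamma_d/N$ is generated by $m$, and $\Gamma_d'\subseteq N$. Since
$e_{12}(1)=[e_{13}(1),e_{32}(1)]$, we have $N=\Gamma_d'$.

The subgroup $\ncl{m}$ contains $[e_{10}(s_l),m]=e_{10}(2s_l)$ for each
$l$, and so it contains
\[
\prod_{l=0}^d\,[e_{10}(2s_l),e_{02}(s_l/2)]
=e_{12}(s_0^2+\cdots+s_d^2)=e_{12}(1).
\]
Thus it contains both $N$ and $m$, which proves (1).

For (2), let $\xi=e_{13}(1)m$, and let $\omega\in SL_3(\Z)$ be the
matrix of the cyclic permutation $1\mapsto3\mapsto2\mapsto1$. Then
$\omega\xi\omega^{-1}=e_{32}(1)m$. As $m$ commutes with $SL_3(\Z)$, we
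get $[\xi,\omega\xi\omega^{-1}]=e_{12}(1)$.
\end{proof}

By part (2), a single relation suffices to abelianize $\Gamma_d$. In
contrast, if each relation must say that two conjugates of $m$ commute,
then many are needed. This gives our lower bound.

\begin{proposition}\label{prop:bound}
If there is an epimorphism $\rho:\pi_J\to\Gamma_d$ taking a meridian
$\mu$ to $m$, then $u(J)>d/6$.
\end{proposition}

\begin{proof}
Suppose that $J$ is unknotted by crossing changes in $k$ disjoint
balls, with $6k\le d$. After orienting the meridians $y_i,z_i$ at the
$i$th crossing and conjugating them simultaneously, we may write
$y_i=\mu$ and $z_i=g_i\mu g_i^{-1}$ for some $g_i\in\pi_J$.

Every $\gamma\in\Gamma_d$ satisfies
\[
\gamma(-s)=m\,\gamma(s)\,m\qquad(s\in S^d),
\]
since every generator does. So the six entries of $\gamma$ in positions
$(0,j)$ and $(j,0)$, $1\le j\le3$, are odd functions on $S^d$. Taking
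these entries for each of $\rho(g_1),\dots,\rho(g_k)$ gives an odd
continuous map $S^d\to\R^{6k}$. By the Borsuk-Ulam Theorem, this map
vanishes at some point $s$.

Let $\rho_s:\pi_J\to GL_4(\R)$ be $\rho$ followed by evaluation at $s$.
Each $\rho_s(g_i)$ commutes with $m$, so
$\rho_s(y_i)=\rho_s(z_i)=m$. By Lemma~\ref{lem:cross}, the image of
$\rho_s$ is a quotient of the group of the unknot, and so is cyclic.
But this image contains $SL_3(\Z)$, a contradiction.
\end{proof}


\subsection{Construction of the link}\label{sub:link}


Let $W=S^1\times S^2=\partial(S^1\times B^3)$. We call a knot in $W$
{\it standard} if it is isotopic to $S^1\times\{p\}$, and we call a
2-component link {\it standard} if it is isotopic to
$S^1\times\{p,q\}$. A 2-handle attached along a standard knot, with any
framing, cancels the 1-handle of $S^1\times B^3$. In particular,
surgery on a framed standard knot yields $S^3$. As in
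\cite{brakes},\cite{gomi},\cite{mipi}, our two knots will come from a
link in $W$ each of whose components is standard.

We need the following theorem of Gonz\'alez-Acu\~na \cite{goac}, in the
form proved by Johnson \cite{john}: {\it if a finitely generated group
$G$ is the normal closure of an element $m$, then there are a knot
$J\subset S^3$ and an epimorphism $\pi_J\to G$ taking a meridian to
$m$.}

\begin{proposition}\label{prop:link}
Let $G=\ncl{m}$ be a finitely generated group, and suppose that
$G'=\ncl{[\xi,\omega\xi\omega^{-1}]}$ for some $\xi\in G'm$ and
$\omega\in G$. Then there is a link $A\cup B\subset W$, with a framing
on $A$, satisfying the following.
\begin{enumerate}
\item Each of $A$ and $B$ is a standard knot.
\item One crossing change of $A$ with itself turns $A\cup B$ into a
standard link.
\item Let $K'$ be the knot $B$, viewed in the 3-sphere obtained by
surgery on $A$. There is an epimorphism $\pi_{K'}\to G$ taking a
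meridian to $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\it Step 1: The knot $A$.} Let $A_0\subset W$ be a standard knot with
a small kink, as introduced by a first Reidemeister move. Let $D$ be a
ball around the crossing of the kink, and let $A$ be the result of
changing this crossing. Then $A$ is also standard. Give it any framing.

Choose thin tubular neighborhoods $N(A)$ and $N(A_0)$ which agree
outside of $D$, and let
\[
E=W-\operatorname{int}(D\cup N(A))=W-\operatorname{int}(D\cup N(A_0)).
\]
If $a$ and $a_0$ are the crossing arcs of $A$ and $A_0$ in $D$, then
$E$ is the exterior both of $A\cup a$ and of $A_0\cup a_0$. Let
$c=c(D\cap A_0)\subset\partial E$. This curve bounds a disk
$\Delta\subset D-A_0$ whose interior misses $E$.

From now on $S^3$ denotes the result
$(W-\operatorname{int}N(A))\cup V$ of surgery on $A$, where $V$ is the
surgery solid torus. Thus $E$ lies in both $S^3$ and $W-A_0$. The
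submanifold $H=S^3-\operatorname{int}E$ is a regular neighborhood of
the union of $V$ and the arc $a$, and so is a handlebody of genus two.
Its fundamental group is free on the core $x$ of $V$ and a loop $w$
which runs once along $a$ and returns through $V$. Because the surgery
is integral, a meridian of $A$ is homotopic in $V$ to the core. So the
meridians of $A$ at the two ends of $a$ represent $x^{\pm1}$ and
$wx^{\pm1}w^{-1}$, and Equation~(\ref{eqn:comm}) gives
\begin{equation}\label{eqn:c}
\ncl{c}=\ncl{[x,wxw^{-1}]}\quad\text{in }\pi_1(H).
\end{equation}

\smallskip

{\it Step 2: A first candidate for $B$.} Choose a knot $J\subset S^3$
and an epimorphism $\rho:\pi_J\to G$ taking a meridian $\mu$ to $m$.
Since $\rho(\pi_J')=G'$, we can lift $\xi$ to an element
$\tilde\xi\in\pi_J'\,\mu$. Let $\tilde\omega$ be any lift of $\omega$.

The handlebody $H$ is a regular neighborhood of a wedge of two circles
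representing $x$ and $w$. Start with $J$ in a ball disjoint from $H$.
By pushing a finger of either circle through $J$, we can multiply the
class of that circle in $\pi_J$ by any conjugate of $\mu^{\pm1}$. These
conjugates generate $\pi_J$, so finitely many such moves make the two
circles represent $\tilde\xi$ and $\tilde\omega$. The moves are
isotopies of the wedge in $S^3$. Applying the inverse ambient isotopy
to $J$, we may therefore leave $H$ where it was, and assume that
\[
J\subset\operatorname{int}E,\qquad\text{with }x=\tilde\xi\text{ and }
w=\tilde\omega\text{ in }\pi_J.
\]

This has two consequences. First, Equation~(\ref{eqn:c}) and our
hypothesis on $G$ give
\begin{equation}\label{eqn:rhoc}
\ncl{\rho(c)}=G'.
\end{equation}
Second, $J$ has linking number one with the core of $V$, and so
generates $H_1(S^3-V)\cong H_1(W-A)$. As $A$ and $A_0$ are standard,
the inclusions of $W-A$ and $W-A_0$ into $W$ induce isomorphisms on
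$H_1$. So $J$ also generates the first homology of the open solid torus
$W-A_0$, and is homotopic there to the core.

It follows that there are disjoint crossing arcs $b_1,\dots,b_k$ for
$J$ in $W-A_0$ such that the corresponding crossing changes turn $J$
into a knot isotopic, in $W-A_0$, to the core. By general position
these arcs miss $a_0$, and so we may push them into the interior of $E$
without moving $J$.

\smallskip

{\it Step 3: Rerouting the crossing arcs.} The crossing changes just
found need not preserve $\rho$. We correct this by moving the arcs.

View $J$ and the $b_i$ in $S^3$. With a suitable choice of path from
the basepoint to the initial end of $b_i$, the meridians at the $i$th
crossing are $y_i=\mu$ and $z_i=g_i\mu g_i^{-1}$. Here the loop $g_i$
follows that path, runs along $b_i$, and returns to the basepoint along
a second fixed path.

Push a finger from $b_i$, near its initial end, along a path in $E-J$
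to the curve $c$. Slide the tip of the finger across the disk $\Delta$,
and then push it back into the interior of $E$. By general position the
path can be taken to be embedded and otherwise disjoint from all of the
arcs. We compare the effects of this move in $W-A_0$ and in $S^3$.

In $W-A_0$, the move is an isotopy of $b_i$, fixed near its endpoints,
in the complement of $J$ and the other arcs. We carry the crossing ball
along by this isotopy. The knot produced by the $k$ crossing changes is
therefore still isotopic to the core of $W-A_0$.

In $E$, and so in $S^3$, the move replaces $b_i$ by a band sum of $b_i$
with $c$. This multiplies $g_i$ on the left by $hc^{\pm1}h^{-1}$, where
the sign and the element $h\in\pi_1(E-J)$ can be chosen freely, and it
leaves the other $g_j$ unchanged. The map $\pi_1(E-J)\to\pi_J$ is onto,
because $H$ is a neighborhood of a graph. By Equation~(\ref{eqn:rhoc}),
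a finite sequence of these moves will therefore multiply $\rho(g_i)$ on
the left by any prescribed element of $G'$.

Since $G=\ncl{m}$, the group $G/G'$ is generated by $m$. So we can
arrange that every $\rho(g_i)$ is a power of $m$, and then
$\rho(y_i)=\rho(z_i)=m$ for all $i$.

\smallskip

Let $B\subset\operatorname{int}E$ be the knot obtained from $J$ by the
crossing changes along the rerouted arcs. Lemma~\ref{lem:cross} gives
(3). Since $B$ is isotopic to the core of $W-A_0$, the link $A_0\cup B$
is standard. As $B$ misses $D$, this gives (2). It also shows that $B$
is a standard knot, which completes the proof of (1).
\end{proof}

Note that the crossing in $D$ is nugatory for the knot $A$ alone. It is
the presence of $B$ that makes this crossing change nontrivial.


\subsection{Proof of Theorem~\ref{thm:all}}\label{sub:all}


By Lemma~\ref{lem:group}, we may apply Proposition~\ref{prop:link} to
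the group $G=\Gamma_{6n}$. Let $A\cup B$ and $K'$ be the resulting link
and knot, and let $A_0\cup B$ be the standard link obtained by the
crossing change. Proposition~\ref{prop:bound} gives $u(K')>n$, which is
part (c).

Fix $r\in\Z$, and give $B$ the framing which becomes the $r$-framing of
$K'$ after surgery on $A$. Let $X$ be the 4-manifold obtained from
$S^1\times B^3$ by attaching 2-handles along $A$ and $B$. The handle
along $A$ cancels the 1-handle, so $X\cong X_r(K')$. The handle along
$B$ also cancels the 1-handle. So if $K_r$ denotes the knot $A$, viewed
in the 3-sphere obtained by surgery on $B$, then $X\cong X_{r'}(K_r)$
for some integer $r'$. The intersection form of $X$ shows that $r'=r$.
This proves part (a).

Because $A_0\cup B$ is standard, the exterior of $B$ in $W$ is a solid
torus with core $A_0$. After surgery on $B$, then, $A_0$ is the core of
one side of a genus one Heegaard splitting of $S^3$, and so is the
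unknot. The crossing change from $A$ to $A_0$ takes place away from
$B$, so $u(K_r)\le1$.

Finally, a knot whose $r$-surgery is diffeomorphic to the $r$-surgery
on the unknot is itself the unknot. This is due to Gabai \cite{gabai}
for $r=0$, and to Kronheimer, Mrowka, Ozsv\'ath and Szab\'o \cite{kmos}
in general. Since $K'$ is nontrivial and $S^3_r(K_r)\cong S^3_r(K')$,
the knot $K_r$ is nontrivial. This proves part (b), and with it
Theorems~\ref{thm:all} and~\ref{thm:main}. \qed


\section{Further examples}\label{sec:further}


The lower bound survives when a local knot is tied in $A$.

\begin{theorem}\label{thm:sum}
Fix $n$, and let $K_r$, $r\in\Z$, be the knots constructed in
Section~\ref{sub:all}. For every knot $L$ there is a knot $K'_L$ such
that $u(K'_L)>n$ and $X_r(K_r\#L)\cong X_r(K'_L)$ for every $r$.
\end{theorem}

\begin{proof}
Form $A_L$ by tying $L$ into $A$ inside of a small ball disjoint from
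$B$. Frame $A_L$ by the framing of $A$ outside of the ball and the
Seifert framing of $L$ inside. By the light bulb trick, $A_L$ is a
standard knot in $W$. Let $K'_L$ be the knot $B$, viewed in the
3-sphere obtained by surgery on $A_L$.

Give $B$ the framing that was used to define $K_r$. After surgery on
$B$, the knot $A_L$ becomes $K_r\#L$, with framing $r$. Cancelling the
1-handle in two ways, as in Section~\ref{sub:all}, gives
$X_r(K_r\#L)\cong X_r(K'_L)$.

The group $\pi_1(W-(A_L\cup B))$ is the free product of
$\pi_1(W-(A\cup B))$ and $\pi_L$, amalgamated along a meridian.
Abelianizing $\pi_L$ defines a retraction onto $\pi_1(W-(A\cup B))$.
This retraction kills the longitude of $L$, so it takes the framing
curve of $A_L$ to that of $A$. It therefore induces an epimorphism
$\pi_{K'_L}\to\pi_{K'}$ taking a meridian to a meridian. Composing with
the epimorphism to $\Gamma_{6n}$ and applying
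Proposition~\ref{prop:bound}, we find that $u(K'_L)>n$.
\end{proof}

Since $u(K_r)=1$, this shows that for all $n$ and $r$, every knot $L$
is one crossing change away from a knot which shares its $r$-trace with
a knot of unknotting number greater than $n$. A particular choice of
$L$ gives examples that no concordance invariant can tell apart.

\begin{corollary}\label{cor:slice}
For every $n$ there are smoothly slice knots $K$ and $K'$ with
diffeomorphic $0$-traces such that $u(K)=2$ and $u(K')>n$.
\end{corollary}

\begin{proof}
In Theorem~\ref{thm:sum}, let $L$ be the reverse of the mirror image of
$K_0$, and take the knots $K_0\#L$ and $K'_L$. The knot $K_0\#L$ is
slice, and it is unknotted by two crossing changes. It is composite, so
its unknotting number is exactly two, by Scharlemann's theorem that
knots with unknotting number one are prime \cite{schar}. A knot is
smoothly slice if and only if its $0$-trace embeds smoothly in $S^4$
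(see \cite{mipi}), and so $K'_L$ is slice as well.
\end{proof}


\section{The future}\label{sec:future}


Our argument gives only a lower bound for $u(K')$. We have no control
over the number of crossing changes made in Step~2 of the proof of
Proposition~\ref{prop:link}, and we have not drawn any of these knots.
Which pairs of positive integers occur as the unknotting numbers of two
knots with the same $0$-trace? Can the $2$ in
Corollary~\ref{cor:slice} be lowered to $1$?

The trace in Theorem~\ref{thm:main} depends on $n$. Is there a single
4-manifold which is the $0$-trace of knots with arbitrarily large
unknotting number?

Finally, we say nothing about the analogue of Question~\ref{q:main} for
the slice genus. Corollary~\ref{cor:slice} shows that
Proposition~\ref{prop:bound} gives no information about that invariant.
Can a knot which shares its $0$-trace with a knot of unknotting number
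one have arbitrarily large slice genus?


\begin{thebibliography}{99}

\bibitem{ajot}
T.~Abe, I.~D.~Jong, Y.~Omae and M.~Takeuchi,
{\it Annulus twist and diffeomorphic 4-manifolds},
Math. Proc. Cambridge Philos. Soc. {\bf 155} (2013).

\bibitem{akb}
S.~Akbulut, {\it On 2-dimensional homology classes of 4-manifolds},
Math. Proc. Cambridge Philos. Soc. {\bf 82} (1977).

\bibitem{bamo}
K.~Baker and K.~Motegi,
{\it Noncharacterizing slopes for hyperbolic knots},
Algebr. Geom. Topol. {\bf 18} (2018).

\bibitem{brakes}
W.~R.~Brakes, {\it Manifolds with multiple knot-surgery descriptions},
Math. Proc. Cambridge Philos. Soc. {\bf 87} (1980).

\bibitem{gabai}
D.~Gabai, {\it Foliations and the topology of 3-manifolds. III},
J. Differential Geom. {\bf 26} (1987).

\bibitem{gero}
M.~Gerstenhaber and O.~S.~Rothaus,
{\it The solution of sets of equations in groups},
Proc. Nat. Acad. Sci. U.S.A. {\bf 48} (1962).

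\bibitem{gomi}
R.~Gompf and K.~Miyazaki, {\it A well-disguised ribbon knot},
Topology Appl. {\bf 64} (1995).

\bibitem{goac}
F.~Gonz\'alez-Acu\~na, {\it Homomorphs of knot groups},
Ann. of Math. (2) {\bf 102} (1975).

\bibitem{howie}
J.~Howie, {\it A proof of the Scott-Wiegold conjecture on free products
of cyclic groups}, J. Pure Appl. Algebra {\bf 173} (2002).

\bibitem{john}
D.~Johnson, {\it Homomorphs of knot groups},
Proc. Amer. Math. Soc. {\bf 78} (1980).

\bibitem{jkrs}
J.~Joseph, M.~Klug, B.~Ruppik and H.~Schwartz,
{\it Unknotting numbers of 2-spheres in the 4-sphere},
J. Topol. {\bf 14} (2021).

\bibitem{kmos}
P.~Kronheimer, T.~Mrowka, P.~Ozsv\'ath and Z.~Szab\'o,
{\it Monopoles and lens space surgeries},
Ann. of Math. (2) {\bf 165} (2007).

\bibitem{maqi}
J.~Ma and R.~Qiu, {\it A lower bound on unknotting number},
Chinese Ann. Math. Ser. B {\bf 27} (2006).

\bibitem{mipi}
A.~N.~Miller and L.~Piccirillo, {\it Knot traces and concordance},
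J. Topol. {\bf 11} (2018).

\bibitem{pic19}
L.~Piccirillo, {\it Shake genus and slice genus},
Geom. Topol. {\bf 23} (2019).

\bibitem{pic20}
L.~Piccirillo, {\it The Conway knot is not slice},
Ann. of Math. (2) {\bf 191} (2020).

\bibitem{schar}
M.~Scharlemann, {\it Unknotting number one knots are prime},
Invent. Math. {\bf 82} (1985).

\end{thebibliography}

\end{document}
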